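\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\lf}{\ell^{\mathrm{full}}}
\newcommand{\lr}{\ell^{\mathrm{red}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Symm}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\ttt}{\mathbf{t}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Red}{Red}

\begin{document}

\title[Full reflection length and Hurwitz orbits]{Full reflection length and Hurwitz orbits\\ in complex reflection groups}
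\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Douvropoulos, Lewis and Morales characterized the parabolic quasi-Coxeter elements of a well generated complex reflection group by their full reflection length. We extend their theorem to an identity that holds for every element of every complex reflection group, and we answer four of their questions. The main tool is a normal form for arbitrary reflection factorizations under the Hurwitz action, which we prove without the classification. We also prove the conjecture of Lewis and Reiner that two reflection factorizations of a Coxeter element are Hurwitz equivalent whenever they have the same multiset of conjugacy classes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A permutation in $\Symm_n$ with $k$ cycles is a product of $n-k$ transpositions, but $n+k-2$ transpositions are needed if the factors must generate $\Symm_n$. The difference is twice the dimension of the fixed space of the permutation in the reflection representation.

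In their work on Hurwitz numbers \cite{DLM1,DLM2,DLM3}, Douvropoulos, Lewis and Morales study these two lengths in a complex reflection group $W$ acting on a space $V$. The \emph{reflection length} $\lr_W(g)$ is the least length of a factorization of $g$ into reflections, and factorizations of that length are \emph{reduced}. The \emph{full reflection length} $\lf_W(g)$ is the least length of a reflection factorization whose factors generate $W$. The element $g$ is \emph{parabolic quasi-Coxeter} if some reduced factorization generates a parabolic subgroup of rank $\lr_W(g)$, and \emph{quasi-Coxeter} if that subgroup is $W$. The main theorem of \cite{DLM2} says that, for $W$ well generated of rank $n$, the following are equivalent:
\begin{enumerate}[(i)]
\item $g$ is parabolic quasi-Coxeter;
\item some reduced factorization of $g$ extends to a generating set of $n$ reflections;
\item $g$ lies below a quasi-Coxeter element in the absolute order;
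\item $\lf_W(g)=2n-\lr_W(g)$.
\end{enumerate}
For all other elements it gives only the strict inequality $\lf_W(g)>2n-\lr_W(g)$. For the non-real exceptional groups, its proof uses character computations by machine.

\subsection{Structural results}

Our main result makes no assumption on $W$ or on $g$. Let $W_g$ be the parabolic closure of $g$. For a reflection subgroup $H\le W$, let $r(W,H)$ be the least number of reflections that generate $W$ together with $H$.

\begin{theorem}[full reflection length]\label{thm:main}
For every complex reflection group $W$ and every $g\in W$,
\[
\lf_W(g)=\lf_{W_g}(g)+2\,r(W,W_g).
\]
In particular, if $W$ is well generated of rank $n$, then $\lf_W(g)=\lf_{W_g}(g)+2(n-\codim V^g)$.
\end{theorem}

Both $\lf_{W_g}(g)$ and $\lr_W(g)$ are at least $\codim V^g$, and the equivalence of (i) and (iv) is the case in which both equal it. We also obtain a sharper inequality, with a larger class of extremal elements, and two further characterizations.

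\begin{theorem}[characterizations]\label{thm:char}
Let $W$ be a complex reflection group of rank $n$, let $g\in W$, and put $d=n-\codim V^g$.
\begin{enumerate}[(a)]
\item We have $\lf_W(g)\ge \lr_W(g)+2d$. Equality holds if and only if some reduced factorization of $g$ generates $W$ together with $d$ further reflections.
\item If $W$ is well generated, equality holds in (a) if and only if some reduced factorization of $g$ generates a parabolic subgroup.
\item If $W$ is well generated, each of the following is equivalent to $g$ being parabolic quasi-Coxeter:
\begin{itemize}
\item[(v)] $\lf_W(g)\le 2n-\codim V^g$;
\item[(vi)] $\lr_W(g)=\codim V^g$, and $g$ lies in no proper reflection subgroup of $W_g$.
\end{itemize}
\end{enumerate}
\end{theorem}

The bound in (a) exceeds $2n-\lr_W(g)$ by $2(\lr_W(g)-\codim V^g)$. It also strengthens the bound $\lf_W(g)\ge 2n-\codim V^g$ that comes from Scott's inequality \cite{Scott}. Condition (vi) answers Questions~8.2 and~8.3 of \cite{DLM2} in the affirmative.

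\subsection{Results on Hurwitz orbits}

Lewis and Reiner \cite[Cor.~1.4]{LR} showed that in a real reflection group, every reflection factorization is Hurwitz equivalent to a sequence of equal pairs followed by a reduced factorization. Wegener and Yahiatene \cite{WY} gave a case-free proof. This lemma underlies the real case of the theorem of \cite{DLM2}, but it fails in complex groups, already in the cyclic group of order $3$. We prove a substitute.

Call two reflections \emph{parallel} if they have the same hyperplane. A \emph{block} is a nonempty tuple of parallel reflections. A tuple of reflections is \emph{tight} if no tuple in its Hurwitz orbit has two adjacent parallel entries.

\begin{theorem}[normal form]\label{thm:normal}
Let $W$ be a complex reflection group and $g\in W$. Every reflection factorization of $g$ is Hurwitz equivalent to a concatenation of blocks $B_1\cdots B_a\,C_1\cdots C_b$ such that each $B_i$ has product $1$, the products of the $C_j$ form a tight reflection factorization of $g$, and all entries of the $C_j$ lie in $W_g$.
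\end{theorem}

Its proof also shows that all reduced factorizations of $g$ lie in $W_g$, which settles Questions~8.5 and~8.6 of \cite{DLM2} (Corollary~\ref{cor:red}). For Coxeter elements we go further and prove \cite[Conj.~6.3]{LR}.

\begin{theorem}[the Lewis--Reiner conjecture]\label{thm:LR}
In a well generated complex reflection group, two reflection factorizations of a Coxeter element are Hurwitz equivalent if and only if they have the same multiset of conjugacy classes.
\end{theorem}

This was known for reduced factorizations \cite{Bessis}, for real groups \cite{LR}, for the infinite families \cite{Lewis}, and for some groups of rank two, including $G_4$, $G_5$ \cite{Peterson} and $G_6$ \cite{GLRS}. For other elements of real groups, see \cite{DL,Wegener}.

\subsection{Summary}

Section~\ref{sec:prelim} collects the results that we quote. Section~\ref{sec:normal} proves Theorem~\ref{thm:normal} by a topological argument. Section~\ref{sec:full} proves Theorems~\ref{thm:main} and~\ref{thm:char}, except for condition (vi), which is treated in Section~\ref{sec:subgroups}. Section~\ref{sec:cox} proves Theorem~\ref{thm:LR}, and Section~\ref{sec:remarks} records what remains open. The proofs of Theorems~\ref{thm:normal} and~\ref{thm:char}(a) are case-free. The others also use the classification and Taylor's tables of reflection subgroups, but no new computer calculation.

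\section{Reflection groups, parabolic subgroups, and the Hurwitz action}\label{sec:prelim}

\subsection{Complex reflection groups}

We refer to \cite{LT} for background. A complex reflection group is a finite group $W$ of unitary maps of $V$ generated by reflections. Its rank is $\codim V^W$, and it is \emph{well generated} if it is generated by $\rank W$ reflections. We write $\Mov(g)=\operatorname{im}(1-g)=(V^g)^\perp$. One always has $\lr_W(g)\ge\codim V^g$, with equality if $W$ is real \cite{Carter} or of type $G(m,1,n)$ \cite{Shi}. In $G(m,p,n)$, a cycle of an element has \emph{color} $a\in\ZZ/m\ZZ$ if the product of its matrix entries is $e^{2\pi i a/m}$.

For each orbit $\mathcal O$ of reflecting hyperplanes there is a linear character $\chi_{\mathcal O}$ of $W$ that agrees with $\det$ on the reflections with hyperplane in $\mathcal O$ and is trivial on all other reflections. Hence every generating set of reflections meets every orbit.

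\subsection{Parabolic subgroups}

A \emph{parabolic subgroup} is the pointwise stabilizer of a subspace; by Steinberg's theorem it is a reflection group. The parabolic closure $W_g$ is the pointwise stabilizer of $V^g$, and has rank $\codim V^g$. Clearly $r(W,H)\ge\rank W-\rank H$ for every reflection subgroup $H$.

\begin{proposition}[{\cite[Thm.~4.1]{Taylor}, \cite[Prop.~4.5]{DLM2}}]\label{prop:taylor}
If $r(W,H)=\rank W-\rank H$, then $H$ is parabolic. If $W$ is well generated, the converse holds.
\end{proposition}

\begin{proposition}[{\cite[Thm.~5.6]{LW}, \cite[Props.~3.3 and~3.10]{DLM2}}]\label{prop:strong}
If $g$ is parabolic quasi-Coxeter, then $\lr_W(g)=\codim V^g$ and every reduced factorization of $g$ generates $W_g$.
\end{proposition}

For the exceptional groups of rank at least $3$, the tables of \cite{TaylorTables} list all reflection subgroups up to conjugacy, together with the subgroups obtained from each by adjoining one reflection.

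\subsection{The Hurwitz action}

The braid group acts on tuples of elements of any group by the \emph{Hurwitz moves} $(\dots,x,y,\dots)\mapsto(\dots,y,y^{-1}xy,\dots)$. They preserve the product, the generated subgroup, and the multiset of conjugacy classes. We use three standard properties.
\begin{enumerate}
\item[(H1)] The full twist replaces each entry $x$ by $g^{-1}xg$, where $g$ is the product of the tuple.
\item[(H2)] If a tuple is cut into consecutive pieces, any Hurwitz move on the products of the pieces lifts to a sequence of moves on the tuple. Two pieces are swapped, and one of them is conjugated entrywise.
\item[(H3)] A consecutive piece with product $1$ can be moved to any position, and conjugated by any element of the group generated by the other entries, without changing those entries. This follows from (H2).
\end{enumerate}
A consecutive piece of a tight tuple is tight. Reduced factorizations are tight, because a product of two parallel reflections is a reflection or the identity.

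\subsection{Coxeter elements}\label{ssec:cox}

Let $W$ be irreducible and well generated, with $\dim V=n$. Its basic invariants $f_1,\dots,f_n$ have degrees $d_1\le\dots\le d_{n-1}<d_n=h$, and its discriminant $\Delta\in\CC[f_1,\dots,f_n]$ is reduced and monic of degree $n$ in $f_n$ \cite[\S2]{Bessis}. A \emph{Coxeter element} $c$ is an element having an eigenvector with eigenvalue $\zeta=e^{2\pi i/h}$ outside all reflecting hyperplanes. Its order is $h$ and its eigenvalues are the $\zeta^{1-d_i}$. A Coxeter element of a reducible group is a product of Coxeter elements of the components.

\begin{proposition}[{\cite[\S7]{Bessis}, \cite[Prop.~6.3]{Ripoll}}]\label{prop:bessis}
A Coxeter element $c$ is quasi-Coxeter, and its reduced factorizations form one Hurwitz orbit. If $c=c_1\cdots c_k$ with $\sum\lr_W(c_j)=\lr_W(c)$, then each $c_j$ is a Coxeter element of the well generated group $W_{c_j}$.
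\end{proposition}

\section{A normal form for reflection factorizations}\label{sec:normal}

The goal of this section is the following statement.

\begin{theorem}\label{thm:tight}
If $\ttt=(t_1,\dots,t_N)$ is a tight tuple of reflections of $W$ with product $g$, then every $t_i$ lies in $W_g$.
\end{theorem}

From a counterexample we will construct an affine action of the fundamental group of a closed manifold. The next lemma rules this action out.

\subsection{Affine actions and circle actions}

The lemma is a topological analogue of the nilpotence of theta classes on families of abelian varieties; compare \cite{Hain}.

\begin{lemma}\label{lem:circle}
Let $S$ be a closed connected oriented manifold of dimension $2m+1$, with an action of $\RR/\ZZ$ generated by a vector field $\xi$. Suppose that there is an invariant $1$-form $\eta_0$ with $\eta_0(\xi)=1$ and $\int_S\eta_0\wedge(d\eta_0)^m\ne0$. If $\pi_1(S)$ acts on a complex affine space $A$ by affine maps, and the class $z$ of an orbit acts as a nonzero translation, then $\dim_\CC A>m$.
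\end{lemma}

\begin{proof}
The flow of $\xi$ lifts to a flow $\phi_\tau$ on the universal cover $\widetilde S$. It commutes with deck transformations, and $\phi_1=z$. Let $K$ be the space of translations of $A$, and let $z$ act by $\kappa\in K$. Since $z$ is central, the linear part of the action fixes $\kappa$.

A bundle of affine spaces has a smooth section, so there are $\pi_1(S)$-equivariant smooth maps
\[
s\colon\widetilde S\to A,\qquad \lambda\colon\widetilde S\to\{\mu\in K^*:\mu(\kappa)=1\}.
\]
Replace them by $\int_0^1(s\circ\phi_\tau-\tau\kappa)\,d\tau$ and $\int_0^1\lambda\circ\phi_\tau\,d\tau$. Both integrands are equivariant and $1$-periodic in $\tau$, so the new maps are equivariant and satisfy $s\circ\phi_\tau=s+\tau\kappa$ and $\lambda\circ\phi_\tau=\lambda$. Therefore $\eta=\lambda(ds)$ descends to an invariant complex $1$-form on $S$ with $\eta(\xi)=1$. Put $a=\dim A$ and choose coordinates in which $\kappa$ is the first basis vector. Then
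\[
\eta=ds_1+\sum_{j=2}^a\lambda_j\,ds_j,\qquad d\eta=\sum_{j=2}^a d\lambda_j\wedge ds_j,
\]
so $(d\eta)^a=0$.

Put $\gamma=\eta-\eta_0$ and $\Omega=\sum_{i=0}^{m-1}(d\eta)^i(d\eta_0)^{m-1-i}$. Then
\[
\eta\,(d\eta)^m-\eta_0\,(d\eta_0)^m=\gamma\,(d\eta)^m+d\eta_0\,\gamma\,\Omega-d(\eta_0\,\gamma\,\Omega).
\]
Contraction with $\xi$ kills $\gamma$, and by Cartan's formula it kills $d\eta$ and $d\eta_0$. The first two terms on the right are thus top-degree forms killed by a nowhere zero vector field, so they vanish. By Stokes' theorem $\int_S\eta\,(d\eta)^m\neq0$, which forces $a>m$.
\end{proof}

\subsection{Affine lifts of a factorization}

For a tuple $\ttt$ of reflections with product $g$, put $M(\ttt)=\bigoplus_i\Mov(t_i)$. We regard $x\in M(\ttt)$ as the tuple of affine maps $y\mapsto t_iy+x_i$. These are exactly the affine lifts of the $t_i$ that have a fixed point, a property preserved by conjugation. So a braid $\beta$, acting by Hurwitz moves in the affine group, gives a linear isomorphism $M(\ttt)\to M(\beta\ttt)$. It preserves the translation part of the product,
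\[
\pi(x)=\sum_i t_1\cdots t_{i-1}x_i .
\]
Since $t_1\cdots t_{i-1}x_i\equiv x_i$ modulo $\sum_{j<i}\Mov(t_j)$, the image of $\pi$ is $\sum_i\Mov(t_i)$.

For $w\in V$ put $\delta(w)=((1-t_i)w)_i\in M(\ttt)$. Conjugating $x$ by the translation by $w$ adds $\delta(w)$ to it. Let $e$ be a multiple of $|W|$, and let $\mathrm{pr}$ be the orthogonal projection onto $V^g$. The $e$-th power of $y\mapsto gy+\pi(x)$ is the translation by $e\cdot\mathrm{pr}(\pi(x))$. By (H1), the $e$-th power of the full twist $T$ therefore fixes $\ttt$ and acts on $M(\ttt)$ by
\begin{equation}\label{eq:twist}
T^e x=x-e\,\delta\big(\mathrm{pr}(\pi(x))\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
We use induction on $N$. Replace $W$ by $\langle\ttt\rangle$ and $V$ by $\sum\Mov(t_i)$, and let $n=\dim V$. We must show that $V^g=0$. If $n\le1$, tightness gives $N\le1$ and the claim is clear. Suppose that $n\ge2$ and $0\ne v\in V^g$. Then $\delta(v)\ne0$.

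\emph{Step 1: the affine action.} The stabilizer of $\ttt$ in the pure braid group has finite index, so it is finitely generated. By Selberg's lemma it has a finite index subgroup $\Gamma$ whose image in $\mathrm{GL}(M(\ttt))$ is torsion-free. Choose a positive multiple $e$ of $|W|$ with $T^e\in\Gamma$. The group $\Gamma$ acts on the affine space $A=\pi^{-1}(v)$, which has dimension $N-n$. By \eqref{eq:twist}, $T^e$ acts on $A$ as the nonzero translation by $-e\,\delta(v)$.

Let $\ttt'$ be in the Hurwitz orbit of $\ttt$, and let $T_I$ be the full twist on a proper set $I$ of consecutive strands. The piece of $\ttt'$ indexed by $I$ is tight. By induction, its entries fix the fixed space of its product. Applying \eqref{eq:twist} to this piece shows that
\begin{equation}\label{eq:small}
T_I^{\,e}\text{ fixes $\ttt'$ and acts trivially on }M(\ttt').
\end{equation}

\emph{Step 2: a partial compactification.} Let $E=\{u\in\CC^N:\sum u_i=0,\ u\ne0\}$, and let $E^\circ\subset E$ be the set of points with distinct coordinates. Then $\pi_1(E^\circ)$ is the pure braid group, and the loop $\tau\mapsto e^{2\pi i\tau}u$ represents $T$. Let $Y^\circ\to E^\circ$ be the finite cover corresponding to $\Gamma$; it is algebraic by the Riemann existence theorem.

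Let $\alpha\in\CC^\times$ act on $E$ as multiplication by $\alpha^e$. Since $T^e\in\Gamma$, this action lifts to $Y^\circ$. It extends to the normalization of $E$ in $Y^\circ$, and then to a functorial resolution of singularities $Y$ of that normalization \cite[Ch.~3]{Kollar}. We obtain a smooth connected variety $Y$ and a proper equivariant map $f\colon Y\to E$ with $f^{-1}(E^\circ)=Y^\circ$.

\emph{Step 3: the action of $\Gamma$ factors through $\pi_1(Y)$.} The map $\Gamma\to\pi_1(Y)$ is onto. Its kernel is normally generated by the boundaries $\gamma$ of small holomorphic discs that meet $Y\smallsetminus Y^\circ$ only at their centers. The image in $E$ of such a disc is a tuple of distinct power series $u_1(\tau),\dots,u_N(\tau)$.

For each $j\geq1$, partition the indices according to the class of $u_i(\tau)$ modulo $\tau^j$. As $\tau$ goes once around $0$, the points $u_i(\tau)$ move in nested clusters, and each part of each of these partitions contributes one full twist. Since $u(0)\in E$, the $u_i(0)$ are not all equal, so every part is a proper subset. Thus $\gamma$ is conjugate in the braid group to a product of commuting twists $T_I$ on proper sets of consecutive strands. By \eqref{eq:small}, $\gamma^e$ acts trivially on $M(\ttt)$. The image of $\Gamma$ is torsion-free, so $\gamma$ acts trivially.

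\emph{Step 4: the contradiction.} Let $S\subset Y$ be the preimage of the unit sphere of $E$. It is compact, and the action of $\RR_{>0}\subset\CC^\times$ shows that it is a smooth hypersurface with $Y\cong S\times\RR_{>0}$. So $S$ is a closed connected oriented manifold of dimension $2(N-2)+1$, with $\pi_1(S)=\pi_1(Y)$. The circle in $\CC^\times$ acts on $S$, and its orbits represent $T^e$.

The map from $S$ to the sphere has nonzero degree. Hence a constant multiple of the pullback of the standard contact form satisfies the hypotheses on $\eta_0$ in Lemma~\ref{lem:circle}. The lemma gives $N-n>N-2$, contrary to $n\ge2$.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
We first obtain the blocks, by induction on the length. If the factorization is tight, take its entries as the blocks $C_j$. Otherwise, after Hurwitz moves, we may assume that $t_1$ and $t_2$ are parallel. If $t_1t_2=1$, put $B_1=(t_1,t_2)$ and apply induction to the rest. If not, $t_1t_2$ is a reflection. Apply induction to $(t_1t_2,t_3,\dots)$ and lift the moves by (H2); one entry of one block is then replaced by two reflections parallel to it.

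By Theorem~\ref{thm:tight}, the hyperplane of each $C_j$ contains $V^g$. So the entries of $C_j$ lie in $W_g$.
\end{proof}

Write $\Red_W(g)$ for the set of reduced factorizations of $g$ in $W$.

\begin{corollary}\label{cor:red}
Let $g$ be any element of a complex reflection group $W$. Then $\Red_W(g)=\Red_P(g)$ for every parabolic subgroup $P$ containing $g$. If a reduced factorization of $g$ generates a parabolic subgroup, that subgroup is $W_g$.
\end{corollary}

\begin{proof}
Reduced factorizations are tight, so they lie in $W_g$. Every parabolic subgroup containing $g$ contains $W_g$.
\end{proof}

\begin{remark}
For real $W$, Theorem~\ref{thm:normal} recovers the lemma of Lewis and Reiner. Suppose that a tight tuple had linearly dependent roots, and take its shortest dependent prefix, of length $j$. The product of the prefix is an orthogonal map of determinant $(-1)^j$ on a space of dimension $j-1$, so it fixes a nonzero vector there. This contradicts Theorem~\ref{thm:tight}. Hence tight tuples in real groups are reduced.
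\end{remark}

\section{Characterization via full reflection length}\label{sec:full}

Throughout this section $W$ has rank $n$, $P=W_g$, and $d=n-\rank P$.

\subsection{The case-free formula}

\begin{proposition}\label{prop:min}
For every $W$ and every $g\in W$,
\[
\lf_W(g)=\min_H\big(\lf_H(g)+2\,r(W,H)\big),
\]
where $H$ runs over the reflection subgroups with $g\in H\le P$.
\end{proposition}

\begin{proof}
A full factorization in $H$ becomes a full factorization in $W$ once we append $r(W,H)$ suitable pairs $(t,t^{-1})$. This gives one inequality. For the other, put a shortest full factorization in normal form, and let $H\le P$ be generated by the entries of the $C_j$. Each $B_i$ has length at least $2$ and generates a cyclic group, which is generated by one reflection. So $a\ge r(W,H)$, and the total length is at least $\lf_H(g)+2a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}, except for condition (vi)]
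Every $H$ in Proposition~\ref{prop:min} has the same rank as $P$, so $r(W,H)\ge d$. Also $\lf_H(g)\ge\lr_W(g)$, with equality exactly when some reduced factorization generates $H$. Since all reduced factorizations lie in $P$, this proves (a). Part (b) follows from (a) and Proposition~\ref{prop:taylor}.

Put $k=\codim V^g$, so that (v) reads $\lf_W(g)\le k+2d$. By (a), this holds if and only if $\lr_W(g)=k$ and equality holds in (a). By (b) and Corollary~\ref{cor:red}, this says that $g$ is parabolic quasi-Coxeter.
\end{proof}

\begin{remark}
Condition (iv) of the introduction implies (v), and (v) implies (ii) by part (a) alone. So the implication (iv)$\Rightarrow$(ii) of \cite{DLM2} now has a case-free proof.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}

The second statement follows from the first by Proposition~\ref{prop:taylor}. For the first, we must show that the minimum in Proposition~\ref{prop:min} is attained at $H=P$. All quantities are additive over direct products, so let $W$ be irreducible. We may assume that $P\neq W$ and that some $H\ne P$ occurs. In particular $P$ is neither trivial nor a product of symmetric groups, and $n\ge2$.

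\subsubsection*{The combinatorial family}

Let $W=G(m,p,n)$ with $m>1$, and let $g$ have $k$ cycles, of colors $a_1,\dots,a_k$. By \cite{DLM1} (see \cite[Prop.~5.1]{DLM2}), if $n\ge2$ or $p=1$ then
\begin{equation}\label{eq:family}
\lf_W(g)=n+k+\epsilon,\qquad \epsilon=\epsilon_1+\epsilon_2 .
\end{equation}
Here $\epsilon_1=0$ if $\gcd(a_1,\dots,a_k,p)=1$, and $\epsilon_1=2$ otherwise. Also $\epsilon_2=-2$ if $p=m$, $\epsilon_2=-1$ if $\gcd(\sum a_i,m)=p<m$, and $\epsilon_2=0$ otherwise. Cycles of color $0$ do not affect $\epsilon$.

Exactly $d$ cycles have color $0$. Let $n_0\geq 1$ be the total length of the others. Then $P$ is the product of $G(m,p,n_0)$ and $d$ symmetric groups, and the symmetric groups contribute $n-n_0-d$ to $\lf_P(g)$.

If $n_0\ge2$ or $p=1$, then \eqref{eq:family} applies to $G(m,p,n_0)$ and gives
\[
\lf_P(g)=(n_0+k-d+\epsilon)+(n-n_0-d)=\lf_W(g)-2d .
\]
Moreover $P$ generates $W$ together with $d$ transpositions that connect its factors, so $r(W,P)=d$.

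If $n_0=1$ and $p>1$, then $\epsilon$ is $1$ or $2$ according as the nonzero color does or does not generate $p\ZZ/m\ZZ$. This is also the full length of the corresponding element of the cyclic group $G(m,p,1)$. As $k=d+1$, we get $\lf_P(g)=\lf_W(g)-2(d+1)$. One more reflection than before suffices to generate $W$, so $r(W,P)\le d+1$. Proposition~\ref{prop:min} gives the reverse inequality.

\subsubsection*{The well generated exceptional groups}

Fix $H\ne P$. Since $\lf_P(g)\le\lf_H(g)+2\,r(P,H)$, it suffices to show that
\begin{equation}\label{eq:additive}
r(W,H)\ge r(W,P)+r(P,H).
\end{equation}
By Proposition~\ref{prop:taylor}, $r(W,P)=d$ and $r(W,H)\ge d+1$. So \eqref{eq:additive} holds whenever $r(P,H)=1$. This covers rank $2$, where $P$ is cyclic. By \cite{TaylorTables}, the remaining cases are these:
\[
\begin{array}{|c||c|c|c|c|c|c|}
\hline
W & F_4,\,G_{29} & E_7,\,E_8 & E_8 & E_8 & E_8 & G_{34}\\ \hline
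P & B_3 & D_6 & D_7 & E_7 & E_7 & G_{33}\\ \hline
H & A_1^3 & A_1^6 & A_1^4A_3 & A_1^3D_4 & A_1^7 & A_1^5\\ \hline
r(P,H) & 2&2&2&2&3&2\\ \hline
\end{array}
\]
In the first column we argue directly. The element $g$ is $-1\in B_3$, so $\lf_H(g)=3$ and, by \eqref{eq:family}, $\lf_P(g)=5$. Thus $\lf_H(g)+2\,r(W,H)\ge\lf_P(g)+2d$.

In the other columns, $W$ has a root lattice $Q$ over $R=\ZZ$ or $R=\ZZ[e^{2\pi i/3}]$, and its roots form one orbit up to units. The roots of any generating set of reflections span a $W$-stable submodule, so they span $Q$. Write $Q_H\subset Q_P$ for the root lattices of $H$ and $P$. Then $Q/Q_H$ is generated by $r(W,H)$ elements. It has rank $d$ and contains $Q_P/Q_H$, which in each of these columns is $(R/2R)^{r(P,H)}$. Since $R$ is a principal ideal domain, \eqref{eq:additive} follows.

\subsubsection*{The other exceptional groups}

In rank $2$, the cyclic group $P$ has a nontrivial proper subgroup only if $W=G_{11}$ and $|P|=4$. This group is generated by reflections of orders $2$, $3$ and $4$, one from each of its three hyperplane orbits, so $r(W,P)\le2$. None of the three characters $\chi_{\mathcal O}$ maps $H$ onto $\chi_{\mathcal O}(W)$, so $r(W,H)\ge3$. This gives \eqref{eq:additive}.

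Finally let $W=G_{31}$. By \cite{TaylorTables}, $P$ is $G(4,2,2)$ or $G(4,2,3)$, and $r(W,P)=d$. So Proposition~\ref{prop:taylor} again covers $r(P,H)=1$. The remaining classes, with their names and values as read from \cite{TaylorTables}, all satisfy \eqref{eq:additive}:
\[
\begin{array}{|c||c|c|c|c|c|}
\hline
H & 2A_1.2 & A_3.2 & 3A_1.1 & (A_1+B_2).1 & 3A_1.2\\ \hline
d &2&1&1&1&1\\ \hline
r(P,H)&2&2&2&2&3\\ \hline
r(W,H)&4&3&3&3&4\\ \hline
\end{array}
\]
This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Characterization via reflection subgroups}\label{sec:subgroups}

If $g$ satisfies (vi), then any reduced factorization lies in $W_g$, generates it, and has length $\rank W_g$. So $g$ is parabolic quasi-Coxeter. The converse follows from Proposition~\ref{prop:strong} and the next statement, applied to $W_g$. This will complete the proof of Theorem~\ref{thm:char}.

\begin{proposition}\label{prop:proper}
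A quasi-Coxeter element $g$ of a well generated group $W$ lies in no proper reflection subgroup of $W$.
\end{proposition}

For Weyl groups, this is proved in \cite[Thm.~3.4]{DLM2} using the connection index. The following lemma plays the same role here.

\begin{lemma}\label{lem:det}
Let $g$ be a quasi-Coxeter element of $W$, where $\rank W=\dim V$. For every $w\in W$, the number $\det(1-g)$ divides $\det(1-w)$ in the ring of algebraic integers.
\end{lemma}

\begin{proof}
Write $g=t_1\cdots t_n$ with $W=\langle t_1,\dots,t_n\rangle$. Write $1-t_i=\rho_i\otimes\check\rho_i$ with $\rho_i\in V$ and $\check\rho_i\in V^*$, and put $C_{ij}=\check\rho_i(\rho_j)$. Expanding a positive word for $w$ in the $t_i$ gives $1-w=\sum a_{ij}\,\rho_i\otimes\check\rho_j$, where $a_{ij}$ is an integer combination of products of entries of $C$ along paths from $i$ to $j$. Hence $\det(1-w)=\det(a_{ij})\det C$.

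The number $\det(a_{ij})$ is an integer polynomial in the products along closed paths. These products are traces of elements of $\ZZ W$, so they are algebraic integers. For the word $t_1\cdots t_n$ the matrix $(a_{ij})$ is unitriangular, so $\det(1-g)=\det C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:proper}]
We may assume that $W$ is irreducible, of rank $n=\dim V$. Suppose that $g\in H\lneq W$. Then $H$ has rank $n$, and $\lr_H(g)>n$ by Proposition~\ref{prop:strong}. In particular,
\begin{equation}\label{eq:notreal}
H\text{ is not a product of real groups and groups }G(m,1,k).
\end{equation}
So $W$ is not real and $n\ge2$.

\emph{The combinatorial family.} We use the description of quasi-Coxeter elements in \cite[Cor.~5.7]{LW}. A reflection subgroup of $G(m,1,n)$ that is transitive on the coordinate axes contains $\Symm_n$ after a diagonal conjugation, and such a conjugation preserves the colors of cycles.

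In $G(m,1,n)$, the element $g$ is an $n$-cycle whose color generates $\ZZ/m\ZZ$. So we may assume that $H$ contains $\Symm_n$, and the colors of its diagonal reflections generate $\ZZ/m\ZZ$. Then $H=W$.

In $G(m,m,n)$, the element $g$ has two cycles, each with a color that generates $\ZZ/m\ZZ$. On each $H$-orbit of coordinate axes the colors of $g$ sum to $0$, so $H$ is transitive. Hence we may assume that $H=G(m',m',n)$ for some $m'\mid m$, and the colors force $m'=m$.

\emph{Exceptional groups of rank at least $3$.} By \cite{TaylorTables}, no proper reflection subgroup of full rank in $G_{24}$, $G_{25}$ or $G_{33}$ satisfies \eqref{eq:notreal}. So $W$ is $G_{26}$, $G_{27}$, $G_{29}$, $G_{32}$ or $G_{34}$. For a root of unity $\omega\neq1$, the number $1-\omega$ is a unit exactly when the order of $\omega$ is not a prime power. In these five groups no eigenvalue of a Coxeter element has prime power order, so $\det(1-g)$ is a unit by Lemma~\ref{lem:det}.

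On the other hand, $H$ has a non-real component $H_1$. By \cite{TaylorTables}, it is $G_4$, $G_{25}$, $G_{33}$, or $G(m,p,k)$ with $m\in\{3,4\}$. Let $g_1$ be the component of $g$ in $H_1$, acting on the reflection representation of $H_1$. Then $\det(1-g_1)$ divides $\det(1-g)$. Coxeter elements of $G_4$, $G_{25}$ and $G_{33}$ have an eigenvalue of order $2$, $3$ and $2$ respectively, so in these cases $\det(1-g_1)$ is not a unit by Lemma~\ref{lem:det}. In $G(m,p,k)$ it is a product of numbers $1-\omega$ with $\omega^m=1$, one for each cycle, so again it is not a unit. This is a contradiction.

\emph{Exceptional groups of rank $2$.} Bars denote images in $\mathrm{PGL}_2(\CC)$; a reflection has the same order as its image. We list the groups with the maximal order of a reflection in each hyperplane orbit \cite[Ch.~6]{LT}:
\[
\begin{array}{ll}
\overline W=\Alt_4: & G_4\,(3),\ G_5\,(3,3),\ G_6\,(3,2);\\
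\overline W=\Symm_4: & G_8\,(4),\ G_9\,(4,2),\ G_{10}\,(4,3),\ G_{14}\,(3,2);\\
\overline W=\Alt_5: & G_{16}\,(5),\ G_{17}\,(5,2),\ G_{18}\,(5,3),\ G_{20}\,(3),\ G_{21}\,(3,2).
\end{array}
\]
Write $g=t_1t_2$ with $W=\langle t_1,t_2\rangle$. If there are two orbits, then $\chi_{\mathcal O}(g)$ generates $\chi_{\mathcal O}(W)$ for both. These images have prime power order, so $H$ contains a reflection of maximal order from each orbit. By \eqref{eq:notreal}, $H$ is irreducible, so $\overline H$ is $\overline W$, a dihedral group, or $\Alt_4$.

If $\overline H=\overline W$, then $H$ is normal. It contains a reflection of maximal order from each orbit; for $G_8$ this is because the reflections of order $2$ do not generate $\overline W$. So $H=W$.

If $\overline H$ is dihedral, then $H$ is some $G(m,p,2)$, and $W$ has reflections of order $2$. In $G(m,p,2)$, non-diagonal elements and diagonal elements of determinant $1$ have length at most $2$. So $g$ is diagonal, and it commutes with the reflection $t=\operatorname{diag}(\det g,1)\in H$. In $G_6$, $G_{10}$, $G_{14}$, $G_{17}$ and $G_{21}$ the order of $\det g$ is $6$, $10$ or $12$, which is not the order of a reflection. In $G_8$ and $G_9$, the $\bar t_i$ map to distinct transpositions in the quotient $\Symm_3$ of $\Symm_4$. So $\bar g$ is a $3$-cycle, which cannot commute with the element $\bar t$ of order $2$ or $4$.

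If $\overline H=\Alt_4\ne\overline W$, then $W$ has reflections of order $3$. In $G_{10}$ and $G_{14}$ the permutation $\bar g$ is odd, so it is not in $\overline H$. In $G_{18}$ the group $\overline H$ would contain an element of order $5$. In $G_{20}$ and $G_{21}$, all of $\bar t_1$, $\bar t_2$, $\bar g$ would have order at most $3$, making $\Alt_5$ a quotient of a solvable triangle group. Each case is impossible.
\end{proof}

\section{Reflection factorizations of Coxeter elements}\label{sec:cox}

\subsection{Tight factorizations are reduced}

The next proof combines Bessis' description of reduced factorizations by lines in $V/W$ \cite{Bessis} with an equivariant form of an argument of Mumford \cite{Mumford} on functions with a prescribed pole.

\begin{proposition}\label{prop:split}
Let $c$ be a Coxeter element of an irreducible well generated group $W$ of rank $n=\dim V\ge2$. Every reflection factorization $\ttt$ of $c$ is Hurwitz equivalent to a concatenation of $k\ge2$ nonempty tuples whose products $c_1,\dots,c_k$ satisfy $\sum\lr_W(c_j)=n$.
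\end{proposition}

\begin{proof}
Let $N\geq n$ be the length of $\ttt$, let $G=\langle\ttt\rangle$, and let $v\neq0$ satisfy $cv=\zeta v$. The tuple defines a connected $G$-cover $C$ of the projective line, with monodromy $t_i$ around $N$ finite points and monodromy $c$ along a large circle. Over $z=\infty$ it has a point $o$ with stabilizer $\langle c\rangle$. There $z^{-1/h}$ is a local coordinate, and the $V$-valued function $z^{1/h}v$ is $\langle c\rangle$-equivariant.

\emph{Step 1: a complete family.} The stack of admissible $G$-covers is proper and quasi-finite over $\overline M_{0,N+1}$ \cite{ACV}. Passing to a generically finite cover of one component, we obtain a smooth connected projective variety $X$ with a generically finite surjection onto $\overline M_{0,N+1}$. It carries a family $\varpi\colon\mathcal C\to X$ of admissible $G$-covers and a section $o$ over the marking $\infty$, with $(C,o)$ among the fibers.

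Let $L$ be the relative tangent bundle along $o$. Its $h$-th power is the tangent line at $\infty$, so $c_1(L)=-\psi_\infty/h$. Since $\psi_\infty^{N-2}$ has degree $1$ on $\overline M_{0,N+1}$, in rational cohomology we have
\begin{equation}\label{eq:psi}
c_1(L)^{N-2}\ne0 .
\end{equation}

Consider the vector bundles $F=(R^1\varpi_*\mathcal O_{\mathcal C}\otimes V)^G$ and $F'=(\varpi_*\omega_{\mathcal C/X}\otimes V)^G$. The equivariant Mumford relation \cite[Prop.~3.2]{BGP} says that, for a family of nodal curves with an action of a finite group, each isotypic component of the sum of the Hodge bundle and its dual has trivial rational Chern classes. Hence the total Chern class of $F\oplus F'$ is $1$. Since $V^G=0$, an Euler characteristic count gives its rank:
\[
\dim\big(H^1(C,\CC)\otimes V\big)^G=\sum_i\codim V^{t_i}+\codim V^c-2n=N-n .
\]

\emph{Step 2: a fiber with an equivariant map to $V$.} Let $D$ be the $G$-orbit of the section $o$. The equivariant polar parts along $D$ that are proportional to $z^{1/h}v$ at $o$ form a line bundle isomorphic to $L$. The connecting map of the sequence $0\to\mathcal O\to\mathcal O(D)\to\mathcal O(D)|_D\to0$, tensored with $V$, gives a bundle map $L\to F$ compatible with restriction to fibers.

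Suppose that this map vanished nowhere. Then $(F\oplus F')/L$ would be a bundle of rank $N-n-1$ with total Chern class $(1+c_1(L))^{-1}$. This would give $c_1(L)^{N-n}=0$, contradicting \eqref{eq:psi}. So some fiber carries a $G$-equivariant $V$-valued function $y$ that is regular away from $D$ and has a simple pole at $o$ in the direction $v$.

\emph{Step 3: the monodromy of this fiber.} In the base curve of the fiber, take the component containing $\infty$. Let $z$ be an affine coordinate on it, and let $b_1,\dots,b_k$ be its other nodes and markings. By stability $k\ge2$. In nearby smooth fibers, the $N$ branch points lie in $k$ nonempty clusters near the $b_j$. The smooth fibers form a connected family, so $\ttt$ is Hurwitz equivalent to a concatenation of $k$ nonempty tuples whose products $c_j$ are the monodromies around the $b_j$.

Over this component, each $f_i\circ y$ is invariant, so it is a polynomial in $z$, of degree at most $d_i/h$. Thus $f_i\circ y$ is constant for $i<n$. For such $i$ the identity $f_i(v)=\zeta^{d_i}f_i(v)$ gives $f_i(v)=0$. Hence $f_n(v)\ne0$, and $f_n\circ y$ has degree exactly $1$. So $y$ identifies the $z$-line with a line $\Lambda\subset V/W$ parallel to the $f_n$-axis. By equivariance, $c_j$ is the monodromy of $V\to V/W$ around the point $b_j\in\Lambda$.

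Let $m_j$ be the order of vanishing of $\Delta|_\Lambda$ at $b_j$, so that $\sum m_j\le n$. On a generic nearby parallel line this zero splits into $m_j$ simple zeros, and the monodromy around each of them is a reflection. Therefore $\lr_W(c_j)\le m_j$, and
\[
n=\lr_W(c)\le\sum_j\lr_W(c_j)\le\sum_j m_j\le n. \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:tightcox}
If $g$ is a Coxeter element of $W_g$, then every tight factorization of $g$ is reduced.
\end{corollary}

\begin{proof}
We use induction on the length. By Theorem~\ref{thm:tight} we may assume that $W=W_g$. The claim is clear in rank at most $1$. If $W$ is reducible, sort the factors by component and apply induction to each piece. Otherwise apply Proposition~\ref{prop:split}. The $k$ pieces are tight and shorter, so by Proposition~\ref{prop:bessis} and induction they are reduced. Their total length is then $\rank W$.
\end{proof}

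\subsection{Proof of Theorem~\ref{thm:LR}}

Hurwitz moves preserve the multiset of conjugacy classes, so only the converse needs proof. We may assume that $W$ is irreducible.

Fix a reduced factorization $(s_1,\dots,s_n)$ of $c$ as follows. If all reflections have order $2$, any choice will do. Otherwise $W$ is a Shephard group, and by \cite[Thm.~1.3]{RRS} we may take the $s_i$ to be the generators of its Coxeter presentation. The diagram is a path, so after a conjugation we may assume that they appear in their order along the path. The generators in a given hyperplane orbit are then consecutive, and neighbors among them satisfy a braid relation of odd length.

Take any factorization of $c$ and put it in normal form. By Corollary~\ref{cor:tightcox}, the products of the $C_j$ form a reduced factorization. By Proposition~\ref{prop:bessis} and (H2), we may assume that it is $(s_1,\dots,s_n)$. The $s_i$ generate $W$ and meet every hyperplane orbit, so by (H3) each $B_j$ can be conjugated and absorbed into some $C_i$. Thus every factorization is equivalent to one of the form $C_1\cdots C_n$, where $C_i$ is a block with product $s_i$.

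Fix a hyperplane orbit, let $I$ index the $s_i$ that belong to it, and let $e$ be their order. These $s_i$ are conjugate, and each generates the pointwise stabilizer of its hyperplane. For $i\in I$, record $C_i$ by the multiset $A_i$ of exponents $a\in\ZZ/e\ZZ$ of its entries $s_i^a$. Each $A_i$ has sum $1$, and the union of the $A_i$ is determined by the multiset of conjugacy classes. It remains to show that any two such splittings of the same multiset give Hurwitz equivalent factorizations. Two operations are available.
\begin{enumerate}
\item[(M1)] A submultiset with sum $0$ can be moved from any $A_i$ to any $A_j$, by (H3).
\item[(M2)] If $a\ne0$ and $s_i^a,s_{i+1}^a$ satisfy a braid relation of odd length $q$, then submultisets of $A_i$ and $A_{i+1}$, each with sum $a$, can be exchanged. Indeed, $q$ successive Hurwitz moves return the pair $(s_i^a,s_{i+1}^a)$ to itself while swapping the two strands, and (H2) applies.
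\end{enumerate}
Operation (M2) is available for $a=\pm1$ when $e\ge3$. In particular, the $A_i$ can then be permuted arbitrarily.

If $|I|=1$ there is nothing to prove, and if $e=2$ then (M1) suffices. By the classification, the remaining cases are $e=3$, and the groups $G_8$ and $G_{16}$, in which $|I|=2$ and $e$ is $4$ or $5$.

Let $e=3$. Each $A_i$ contains $\{1\}$ or $\{2,2\}$. Choose one such submultiset in each $A_i$ and call it the core. The elements outside the cores can all be moved into any one $A_i$ by (M1). So two splittings with the same number $x$ of cores $\{2,2\}$ are equivalent. If a second splitting has more than $x$ such cores, then the first has a core $\{1\}$ and at least two $2$'s outside the cores. Move all non-core elements into the $A_i$ with that core, and choose $\{2,2\}$ as its new core. This increases $x$ by one, and we repeat until the two numbers agree.

Let $W$ be $G_8$ or $G_{16}$, and let $(A_1,A_2)$ and $(A_1',A_2')$ be two splittings, with repeated elements regarded as distinct. Then $A_1\cap A_2'$ and $A_2\cap A_1'$ have the same sum $a$, while $A_1\cap A_1'$ and $A_2\cap A_2'$ have sum $1-a$. Exchanging the first pair gives $(A_1',A_2')$. Exchanging the second gives $(A_2',A_1')$, which we can then swap. This settles $a\in\{0,1,-1,2\}$, leaving only $a=3$ in $G_{16}$.

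The group $G_{16}=\langle s_1,s_2\mid s_1^5=s_2^5=1,\ s_1s_2s_1=s_2s_1s_2\rangle$ has order $600$. The assignment
\[
s_1\mapsto\Big(1,\begin{pmatrix}1&1\\0&1\end{pmatrix}\Big),\qquad
s_2\mapsto\Big(1,\begin{pmatrix}1&0\\-1&1\end{pmatrix}\Big)
\]
maps it onto $\ZZ/5\ZZ\times\mathrm{SL}_2(\mathbb F_5)$, because the second factor is perfect. So this map is an isomorphism. Both $s_1^3s_2^3s_1^3s_2^3s_1^3$ and $s_2^3s_1^3s_2^3s_1^3s_2^3$ map to $\big(0,\big(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\big)\big)$. Thus (M2) applies with $a=3$, and the proof is complete. \qed

\begin{remark}
Reflection-preserving automorphisms act transitively on the regular elements of order $h$ \cite[Thm.~1.3]{RRS}. So Theorem~\ref{thm:LR} also holds for these generalized Coxeter elements.
\end{remark}

\section{Further remarks}\label{sec:remarks}

\subsection{The role of the classification}

Proposition~\ref{prop:min} is case-free, but we needed tables to see that its minimum is attained at $W_g$. That step strengthens Taylor's theorem (Proposition~\ref{prop:taylor}), for which we know no case-free proof in the complex setting.

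\begin{question}
Is there a case-free proof of Theorem~\ref{thm:main}?
\end{question}

\subsection{Tight factorizations of quasi-Coxeter elements}

Steps~1 and~2 of the proof of Proposition~\ref{prop:split} adapt to any element without nonzero fixed vectors, but Step~3 needs the eigenvalue $e^{2\pi i/h}$. We have not been able to extend Corollary~\ref{cor:tightcox} to all quasi-Coxeter elements. Together with Proposition~\ref{prop:strong}, a positive answer to the following question would give another proof of Proposition~\ref{prop:proper}.

\begin{question}
Is every tight factorization of a quasi-Coxeter element reduced?
\end{question}

\begin{thebibliography}{GLRS20}

\bibitem[ACV03]{ACV} D.~Abramovich, A.~Corti, and A.~Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra 31 (2003).

\bibitem[Bes15]{Bessis} D.~Bessis, \emph{Finite complex reflection arrangements are $K(\pi,1)$}, Ann. of Math. 181 (2015).

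\bibitem[BGP08]{BGP} J.~Bryan, T.~Graber, and R.~Pandharipande, \emph{The orbifold quantum cohomology of $\CC^2/\ZZ_3$ and Hurwitz--Hodge integrals}, J. Algebraic Geom. 17 (2008).

\bibitem[Car72]{Carter} R.~W. Carter, \emph{Conjugacy classes in the Weyl group}, Compositio Math. 25 (1972).

\bibitem[DL24]{DL} T.~Douvropoulos and J.~B. Lewis, \emph{Hurwitz orbits on reflection factorizations of parabolic quasi-Coxeter elements}, Electron. J. Combin. 31 (2024), P1.27.

\bibitem[DLM1]{DLM1} T.~Douvropoulos, J.~B. Lewis, and A.~H. Morales, \emph{Hurwitz numbers for reflection groups I: Generatingfunctionology}, Enumer. Comb. Appl. 2 (2022).

\bibitem[DLM2]{DLM2} T.~Douvropoulos, J.~B. Lewis, and A.~H. Morales, \emph{Hurwitz numbers for reflection groups II: Parabolic quasi-Coxeter elements}, arXiv:2209.00066.

\bibitem[DLM3]{DLM3} T.~Douvropoulos, J.~B. Lewis, and A.~H. Morales, \emph{Hurwitz numbers for reflection groups III: Uniform formulas}, arXiv:2308.04751.

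\bibitem[GLRS20]{GLRS} G.~Gawankar, D.~Lazreq, M.~Rai, and S.~Sabar, \emph{Hurwitz actions on reflection factorizations in complex reflection group $G_6$}, arXiv:2002.05102.

\bibitem[Hai13]{Hain} R.~Hain, \emph{Normal functions and the geometry of moduli spaces of curves}, in Handbook of Moduli, Vol.~I, International Press, 2013.

\bibitem[Kol07]{Kollar} J.~Koll\'ar, \emph{Lectures on Resolution of Singularities}, Princeton University Press, 2007.

\bibitem[Lew20]{Lewis} J.~B. Lewis, \emph{A note on the Hurwitz action on reflection factorizations of Coxeter elements in complex reflection groups}, Electron. J. Combin. 27 (2020), P2.54.

\bibitem[LR16]{LR} J.~B. Lewis and V.~Reiner, \emph{Circuits and Hurwitz action in finite root systems}, New York J. Math. 22 (2016), 1457--1486.

\bibitem[LT09]{LT} G.~I. Lehrer and D.~E. Taylor, \emph{Unitary Reflection Groups}, Cambridge University Press, 2009.

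\bibitem[LW22]{LW} J.~B. Lewis and J.~Wang, \emph{The Hurwitz action in complex reflection groups}, Comb. Theory 2 (2022).

\bibitem[Mum83]{Mumford} D.~Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, in Arithmetic and Geometry, Vol.~II, Birkh\"auser, 1983.

\bibitem[Pet18]{Peterson} Z.~Peterson, \emph{Hurwitz transitivity of longer reflection factorizations in $G_4$ and $G_5$}, arXiv:1808.01268.

\bibitem[Rip10]{Ripoll} V.~Ripoll, \emph{Orbites d'Hurwitz des factorisations primitives d'un \'el\'ement de Coxeter}, J. Algebra 323 (2010).

\bibitem[RRS17]{RRS} V.~Reiner, V.~Ripoll, and C.~Stump, \emph{On non-conjugate Coxeter elements in well-generated reflection groups}, Math. Z. 285 (2017).

\bibitem[Sco77]{Scott} L.~L. Scott, \emph{Matrices and cohomology}, Ann. of Math. 105 (1977).

\bibitem[Shi07]{Shi} J.-Y. Shi, \emph{Formula for the reflection length of elements in the group $G(m,p,n)$}, J. Algebra 316 (2007).

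\bibitem[Tay12a]{Taylor} D.~E. Taylor, \emph{Reflection subgroups of finite complex reflection groups}, J. Algebra 366 (2012).

\bibitem[Tay12b]{TaylorTables} D.~E. Taylor, \emph{Simple extensions of reflection subgroups of primitive complex reflection groups}, arXiv:1201.1348.

\bibitem[Weg26]{Wegener} P.~Wegener, \emph{Hurwitz equivalence of reflection factorizations in types $B$ and $D$}, arXiv:2609.27060.

\bibitem[WY21]{WY} P.~Wegener and S.~Yahiatene, \emph{Reflection factorizations and quasi-Coxeter elements}, arXiv:2110.14581.

\end{thebibliography}

\end{document}
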